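# A short proof of the Dudas–Malle theorem on extended unipotent characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudas and Malle determined the fields of values of the extensions of unipotent characters to graph automorphisms. We give a proof that uses no Deligne–Lusztig multiplicities, no computer calculation and no local–global argument. One point count treats all unipotent characters of all twisted groups. For split groups we use the ordinary Hecke algebras of Harish-Chandra series.

## 1. Introduction

Let $\mathbf G$ be a simple algebraic group with a Frobenius map $F$ defining an $\mathbb F_q$-structure. Let $\sigma$ be a graph automorphism of order $d\in\{2,3\}$ commuting with $F$. Put $G=\mathbf G^F$ and $\widehat G=G\rtimes\langle\sigma\rangle$, and let $\delta$ be the order of $F$ on the Weyl group $W$.

Fix a prime $\ell\nmid q$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Write $H_\rho$ for the $\rho$-isotypic part of a module $H$. The *Frobenius eigenvalue* $\omega_\rho$ of a unipotent character $\rho$ is any eigenvalue of $F^\delta$ on a space $H^i_c(X_w)_\rho$, where $X_w$ is a Deligne–Lusztig variety. It is unique up to integral powers of $q^\delta$ [Lu78, 3.9].

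**Theorem 1** (Dudas–Malle [DuM, Theorems 1 and 3]).

**(a)** *Every cuspidal unipotent character $\rho$ of $G$ has an extension $\hat\rho$ to $\widehat G$ with $\mathbb Q(\hat\rho)=\mathbb Q(\rho)$, unless $G={}^2A_{n-1}(q)$ with $n=\binom t2\equiv2,3\pmod4$. In that case $\mathbb Q(\hat\rho)=\mathbb Q(\sqrt{-q})$. In particular, $\mathbb Q(\hat\rho)$ is generated by a $\delta$th root of $\omega_\rho$.*

**(b)** *Every $\sigma$-invariant rational unipotent character $\rho$ has a rational extension to $\widehat G$, except in the following cases.*

1. *$G=A_{n-1}(q)$, $q$ is not a square, and $\rho$ is labelled by a partition $\nu$, with conjugate $\nu'$, such that $\sum_i\binom{\nu_i}2-\sum_i\binom{\nu'_i}2+\binom n2$ is odd.*
2. *$G=E_6(q)$, $q$ is not a square, and $\rho$ is $\phi_{64,4}$ or $\phi_{64,13}$.*
3. *$\rho$ lies in the Harish-Chandra series of a cuspidal unipotent character of type ${}^2A_{n-1}(q)$ with $n\equiv2,3\pmod4$.*

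*The extensions have field $\mathbb Q(\sqrt q)$ in cases 1 and 2, and $\mathbb Q(\sqrt{-q})$ in case 3.*

### Previous work

Digne and Michel [DiM, II.3.3] treated the principal series, and Malle [Ma] treated $\mathrm{SU}_3(q)$. The only complete proof I know is that of [DuM], on which [RSST, §7.B] builds.

That proof finds, for each cuspidal $\rho$, a Deligne–Lusztig character containing $\rho$ with multiplicity $\pm1$. This is done type by type, using the Murnaghan–Nakayama rule, Asai's formula, computations of Lusztig, and CHEVIE. The resulting $\ell$-adic information is globalised by varying $\ell$. The non-cuspidal characters require the Digne–Michel theorem on extended Hecke algebras, the theory of characters of parabolic type, and one more multiplicity computation.

### What is new

We use none of those ingredients. We prove the following statement directly, and read off Theorem 1 from it in §5.

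**Theorem 2.** *Let $\rho$ be a $\sigma$-invariant unipotent character and $K=\mathbb Q(\rho)$.*

**(T)** *If $\delta>1$, the extensions of $\rho$ can be indexed by the $\delta$th roots $\alpha$ of $\omega_\rho$ so that $\mathbb Q(\hat\rho_\alpha)=K(\alpha)$.*

**(S)** *Let $\delta=1$. If $G$ has type $A$ or $E_6$ and $\rho$ is the principal series character labelled by $\phi\in\operatorname{Irr}W$, then both extensions have field $K(\sqrt{q^{e(\phi)}})$, where*
$$e(\phi)=\sum_{r\text{ reflection}}\Big(1+\frac{\phi(r)}{\phi(1)}\Big)\in\mathbb Z .$$
*In all other cases some extension has field $K$.*

There are two main simplifications.

- For twisted groups, the split Frobenius map has a single eigenvalue on each multiplicity space, so the dimension of that space is irrelevant. The proof of (T) therefore uses no classification and no reduction to cuspidal characters.
- For a cuspidal character of a split group, $\sigma$ is realised by conjugation in a group of rank one higher. There the quadratic relation of a Hecke algebra singles out an extension.

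The tools are classical. Counting points on a product of two Deligne–Lusztig varieties modulo $G$ is Lusztig's method [Lu78, §3]. For statements close to Proposition 4, see [Lu84, 2.20], [DiM, Ch. III] and [Sh, §7]; we prove it in full. The normalisation of intertwining operators goes back to [Lu76, HL], and the use of $T_{w_0}$ is standard (cf. [GKP]). The last step of §4 is a multiplicity-one argument as in [BC, DuM], whose branching observation also appears in [Mi, Lemma 9.1]. None of the results we quote as input concerns characters of $\widehat G$.

### Conventions

Pull-back from the adjoint group is a bijection on unipotent characters [DL, 7.10], hence also on their extensions, and it commutes with Galois conjugation. So we may assume $\mathbf G$ is adjoint. The same remark lets us apply results to Levi subgroups.

Choose an $F$-stable pinning. Then $F=\tau F_0$, where $F_0$ is the split Frobenius map and $\tau$ is a pinned automorphism. Multiplying $\sigma$ by an element of $G$ does not change $\widehat G\le\operatorname{Aut}\mathbf G$, so we may take $\sigma$ pinned too. The pinned automorphisms commute with $F_0$ and form a group $S_2$ or $S_3$, in which $\tau$ commutes with $\sigma$. After inverting $\sigma$ if necessary, either $F=F_0$, or $F=\sigma F_0$ and $\delta=d$.

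## 2. A lemma

**Lemma 3.** *Let $H$ be a finite-dimensional $\mathbb CG$-module. Let $\Phi\in\mathrm{GL}(H)$ satisfy $\Phi g\Phi^{-1}=\sigma(g)$ for $g\in G$. Assume that*

1. *conjugation by $\Phi$ is unipotent on $\operatorname{End}_G(H)$;*
2. *$\operatorname{tr}(g\Phi)\in\mathbb Q$ for all $g\in G$.*

*Let $\rho$ be a $\sigma$-invariant irreducible constituent of $H$, and put $K=\mathbb Q(\rho)$. Then $\Phi^d$ has a single eigenvalue $\omega$ on $H_\rho$. The extensions of $\rho$ can be indexed by the $d$th roots $\alpha$ of $\omega$ so that $\mathbb Q(\hat\rho_\alpha)=K(\alpha)$.*

*Proof.* Let $V$ afford an extension $\hat\rho$. By Schur's lemma, $H_\rho=V\otimes M$ with $\Phi$ acting as $\sigma\otimes A$ for some $A\in\mathrm{GL}(M)$. By (1), conjugation by $A$ is unipotent on $\operatorname{End}M$, so $A$ has a single eigenvalue $\alpha$. Thus $\omega=\alpha^d$. As $\hat\rho$ runs through the $d$ extensions, $\alpha$ runs through the $d$th roots of $\omega$.

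The central idempotent $e_\rho$ lies in $KG$, so (2) gives
$$\dim M\cdot\alpha\cdot\hat\rho(g\sigma)=\operatorname{tr}(e_\rho g\Phi)\in K\qquad(g\in G).$$
The values $\hat\rho(g\sigma)$ are not all zero, because $G\sigma$ spans $\operatorname{End}V$. Hence $K(\alpha)\subseteq\mathbb Q(\hat\rho)$. Conversely, an automorphism of $\mathbb C$ fixing $K(\alpha)$ sends $\hat\rho$ to an extension of $\rho$ with the same values on $G\sigma$, and therefore fixes $\hat\rho$. ∎

## 3. Twisted groups

Let $F=\sigma F_0$. We use Deligne's theorem [De, 1.6]: on $H^i$ of a smooth projective variety over $\mathbb F_q$, the Frobenius map has integer trace, and its eigenvalues have absolute value $q^{i/2}$.

Let $\mathcal B$ be the flag variety, and fix simple reflections $s_1,\dots,s_k$. A *gallery* is a sequence $(B_0,\dots,B_k)$ in $\mathcal B$ in which each pair $(B_{j-1},B_j)$ has relative position $1$ or $s_j$. Following [DL, 9.10–9.11], put
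$$Y=Y(s_1,\dots,s_k)=\{\text{galleries with }B_k=F(B_0)\}.$$
This variety is smooth and projective of pure dimension $k$. Indeed, the galleries form an iterated $\mathbb P^1$-bundle over $\mathcal B$ via $B_k$, and the equation is transversal because $dF=0$.

The group $G$ acts on $Y$. So does $F_0$, since it commutes with $F$ and acts trivially on $W$. For $g\in G$ and $m\ge1$, the map $gF_0^m$ is a Frobenius map of $Y$ over $\mathbb F_{q^m}$.

Let $g$ act on cohomology by $(g^{-1})^*$, and put $\Phi=F_0^*$. Since $F_0=\sigma^{-1}$ on $G$, we have
$$\Phi g\Phi^{-1}=\sigma(g),\qquad \Phi^d=(F^d)^*.$$

**Proposition 4.** *Conjugation by $\Phi$ is unipotent on $\operatorname{End}_G H^i(Y)$.*

*Proof.* By the Lefschetz formula, for $m\ge1$,
$$c_m:=\sum_j(-1)^j\operatorname{tr}\big(\Phi^m\mid H^j(Y\times Y)^G\big)=\frac1{|G|}\sum_{g\in G}\big|Y^{gF_0^m}\big|^2 .$$
We first show that $c_m=f(q^m)$ for a polynomial $f$ independent of $m$.

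Put $E=F_0^m$. Consider the pairs $(g,h)\in\mathbf G^2$ with $gE(h)=hF(g)$. The group $\mathbf G$ acts on them by
$$x\cdot(g,h)=(xgE(x)^{-1},\,xhF(x)^{-1}).$$
Let $n(g,h)$ be the number of galleries that are fixed by $gE$ and satisfy $B_k=hF(B_0)$. This number is constant on orbits.

By Lang's theorem, every orbit meets the set $\{h=1\}=\mathbf G^F\times\{1\}$. An element carrying one point of this set to another lies in $\mathbf G^F$. So the average of $n(g,1)^2$ over $\mathbf G^F$ equals the sum of $n^2/|\text{stabiliser}|$ over all orbits. The same holds with $E$ and $F$ exchanged, which gives the Shintani descent identity
$$c_m=\frac1{|\mathbf G^F|}\sum_{g\in\mathbf G^F}n(g,1)^2=\frac1{|\mathbf G^E|}\sum_{h\in\mathbf G^E}n(1,h)^2 .$$

On $\mathbb C[\mathcal B^E]$, let $T_s$ send a flag to the sum of the flags in relative position $s$ to it. Put $C=(1+T_{s_1})\cdots(1+T_{s_k})$. Then $n(1,h)=\operatorname{tr}(hFC)$, so
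$$c_m=\operatorname{tr}\big(FC\otimes FC\mid\mathbb C[\mathcal B^E\times\mathcal B^E]^{\mathbf G^E}\big).$$
Since $E$ is split, the orbit sums form a basis of this space indexed by $W$. The operator $F\otimes F$ permutes this basis as $F$ permutes $W$. By Iwahori's relations, $T_s\otimes1$ and $1\otimes T_s$ have matrix entries $0$, $1$, $q^m$ or $q^m-1$, in positions independent of $m$. This proves $c_m=f(q^m)$.

Let $\xi$ be an eigenvalue of $\Phi$ on $H^{2k}(Y\times Y)^G$. By Deligne's theorem, $|\xi|=q^k$ and $\xi$ occurs in no other degree, so it does not cancel in $c_m$. The sequences $(z^m)_{m\ge1}$ for distinct $z\in\mathbb C^\times$ are linearly independent. Hence $\xi$ is a power of $q$, and so $\xi=q^k$.

Finally, Poincaré duality and the Künneth formula give
$$\operatorname{End}_GH^i(Y)\cong\big(H^i(Y)\otimes H^{2k-i}(Y)\big)^G\subseteq H^{2k}(Y\times Y)^G .$$
Under this map, conjugation by $\Phi$ corresponds to $q^{-k}\Phi$, whose only eigenvalue is $1$. ∎

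**Proof of Theorem 2(T).** Choose $w$ such that $\omega_\rho$ is an eigenvalue of $F^d$ on $H^*_c(X_w)_\rho$. Let $w=s_1\cdots s_r$ be a reduced expression. Then $X_w$ is the complement in $Y(s_1,\dots,s_r)$ of the closed subvarieties $\{B_{j-1}=B_j\}$. Their intersections are the varieties $Y$ attached to subwords.

By the long exact sequences of cohomology, $\omega_\rho$ is an eigenvalue of $F^d$ on $H^i(Y)_\rho$ for some $i$ and some subword. Apply Lemma 3 to $H=H^i(Y)$. Condition (1) is Proposition 4. Condition (2) is Deligne's theorem for the Frobenius maps $gF_0$. ∎

## 4. Split groups

Let $F=F_0$. We use two standard facts:

- Unipotent characters of classical groups are rational [Lu02, 1.12].
- Cuspidal unipotent characters are invariant under graph automorphisms [GM20, Thm 4.5.11].

If $d=3$, then $G$ has type $D_4$, so $\rho$ is rational. Complex conjugation permutes the three extensions, so it fixes one. It exchanges the other two, which are twists of the first by the non-real characters of $\langle\sigma\rangle$. Galois conjugation of characters commutes with complex conjugation, so the unique real extension is rational. From now on $d=2$.

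### Hecke algebras

The following applies to any split simple group. Let $P=LU$ be a standard parabolic subgroup of $G$. Let $V$ afford a cuspidal unipotent character $\lambda$ of $L$, inflated to $P$. Put
$$H=R_L^GV=\{f:G\to V\mid f(xp)=p^{-1}f(x)\text{ for }p\in P\}.$$
The algebra $\mathcal H=\operatorname{End}_G(H)$ consists of the functions $\beta:G\to\operatorname{End}V$ with $\beta(pxp')=p\beta(x)p'$. The action and product are
$$(\beta f)(x)=\sum_{y\in G/P}\beta(x^{-1}y)f(y),\qquad(\beta\beta')(x)=\sum_{y\in G/P}\beta(y)\beta'(y^{-1}x).$$

By Lusztig [Lu78, 3.25–3.26] (see also [GM20, §3.2 and Table 4.8]), $\mathcal H$ is the Iwahori–Hecke algebra of the relative Weyl group $W'$. The Coxeter generators $s$ of $W'$ correspond to the simple roots outside $L$. The generator $T_s$ spans the functions supported on $PsP$, and
$$T_s^2=(q_s-1)T_s+q_s,\qquad q_s>1. \tag{1}$$
In the principal series, $W'=W$ and $q_s=q$. For the other series in types $A$, $D$ and $E_6$, the group $L$ has type $D_{4t^2}$ or $E_6$. We need three entries of Lusztig's table:

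| $L\subset G$ | $W'$ | $q_s$ |
|---|---|---|
| $D_{4t^2}\subset D_{4t^2+1}$ | $S_2$ | $q^{4t}$ |
| $E_6\subset E_7$ | $S_2$ | $q^9$ |
| $D_4\subset E_6$ | $S_3$ | $q^4$ |

Since $q_s>1$, no other multiple of $T_s$ satisfies (1). Thus *$T_s$ is determined by its support and by (1)*.

Suppose $\gamma\in\operatorname{Aut}\mathbb C$ fixes $\lambda$. Equivalently, there is a $\gamma$-semilinear bijection $J$ of $V$ commuting with $L$. Then $\beta\mapsto J\beta(\cdot)J^{-1}$ is a ring automorphism of $\mathcal H$ preserving supports. Hence:

$(*)$ *Every such $J$ commutes with all values of every $T_s$.*

### Step 1: cuspidal characters

Let $\rho$ be cuspidal, so $G$ has type $D_n$ with $n=4t^2$, or type $E_6$. Let $\mathbf G'$ be split adjoint of type $D_{n+1}$ or $E_7$ respectively. It has a standard maximal parabolic subgroup $\mathbf P=\mathbf L\mathbf U$ with $Z(\mathbf L)$ connected and $\mathbf L/Z(\mathbf L)=\mathbf G$.

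Let $v\in G'$ represent the product $s=w_0^{\mathbf G'}w_0^{\mathbf L}$ of longest elements. It normalises $\mathbf L$ and sends $\mathbf P$ to its opposite. Exactly one of the two longest elements is $-1$ on its root system, and $v$ induces the diagram symmetry $\sigma$ of $\mathbf L$. (For $D_4$, choose the identification with $\mathbf G$ accordingly.) So conjugation gives a surjective homomorphism
$$L\sqcup vL\longrightarrow G\sqcup G\sigma=\widehat G .$$
Let $(\pi,V)$ be the pull-back of a representation affording an extension $\hat\rho$. Form the algebra $\mathcal H$ for $R_L^{G'}V$.

Every element of $PvP$ is uniquely $uxu'$ with $u,u'\in U$ and $x\in vL$. Define $\beta\in\mathcal H$ by $\beta(uxu')=\pi(x)$, and $\beta=0$ outside $PvP$. Then $\beta=cT_s$ for a scalar $c$. Since $\beta(y^{-1})=\beta(y)^{-1}$ on $PvP$, evaluating $\beta^2=c^2T_s^2$ at $1$ gives
$$|U|=c^2q_s .$$
Thus $c^2=q^{2n-4t}$ in type $D_n$, and $c^2=q^{27-9}$ in type $E_6$. In both cases $c\in\mathbb Q$.

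Now let $\gamma$ fix $\rho$, and take $J$ as in $(*)$. Then $J$ commutes with $cT_s(v)=\pi(v)$ as well as with $\pi(L)$. So $\gamma$ fixes $\hat\rho$. This proves $\mathbb Q(\hat\rho)=\mathbb Q(\rho)$.

### Step 2: non-cuspidal characters outside the principal series of $D_n$

Let $\rho$ lie in the series $(L,\lambda)$ with $L\ne G$. Then $L$ is a torus or has type $D_{4t^2}$, and $P$ and $L$ are $\sigma$-stable. The character $\lambda$ has a rational extension to $L\langle\sigma\rangle$, trivially for a torus and by Step 1 otherwise. Let $V$ afford this extension.

Then $\widehat G$ acts on $H$, with $(\sigma f)(x)=\sigma\cdot f(\sigma^{-1}(x))$. By the characterisation of $T_s$, we have $\sigma T_s\sigma^{-1}=T_{\sigma(s)}$.

In type $D_n$, the automorphism $\sigma$ fixes every generator of $W'$; put $z=1$. In types $A$ and $E_6$, it acts on $W'$ as conjugation by the longest element of $W'$; let $z$ be that element. In either case $T_zT_sT_z^{-1}=T_{\sigma(s)}$. Therefore
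$$\Phi=\sigma T_z$$
commutes with $\mathcal H$, and $\Phi^2=T_z^2$.

For any $\gamma\in\operatorname{Aut}\mathbb C$, choose a $\gamma$-semilinear bijection $J$ of $V$ commuting with $L\langle\sigma\rangle$. By $(*)$, the map $f\mapsto J\circ f$ commutes with $g\Phi$ for all $g\in G$. So $\operatorname{tr}(g\Phi)\in\mathbb Q$. By Lemma 3, both extensions of $\rho$ have field $K(\sqrt\omega)$, where $\omega$ is the eigenvalue of $T_z^2$ on $H_\rho$.

In type $D_n$ we have $\omega=1$. Otherwise we use Springer's formula [GP, Thm 9.2.2]: if all parameters equal $u$, then $T_{w_0}^2$ acts as $u^{e(\phi)}$ on the simple module labelled by $\phi\in\operatorname{Irr}W'$. For $D_4\subset E_6$ we have $u=q^4$, so $\sqrt\omega\in\mathbb Q$. For the principal series, $\omega=q^{e(\phi)}$, as required.

### Step 3: the principal series of $D_n$

Let $L_1\subset\dots\subset L_n=G$ be the $\sigma$-stable standard Levi subgroups of types $D_j$, where $L_1$ is the torus. The $\sigma$-invariant principal series characters of $L_j$ are labelled by unordered pairs $\{\mu,\nu\}$ of distinct partitions of total size $j$. Harish-Chandra restriction follows the branching rule of the Weyl groups, which removes one box [GM20, Thm 3.2.7], [GP, §6.1].

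We show by induction on $j$ that each such character $\rho$ has a rational extension. For $j=1$, the character $\rho$ is trivial.

Let $j\ge2$ and $|\mu|\ge|\nu|$. Remove a box from $\nu$, or from $\mu$ if $\nu$ is empty, to obtain $(\bar\mu,\bar\nu)$. Then $|\bar\mu|>|\bar\nu|$, so this pair labels a $\sigma$-invariant character $\rho'$ of $L_{j-1}$. Also $\bar\mu\not\subseteq\nu$, so the reversed pair $(\bar\nu,\bar\mu)$ does not arise from $(\mu,\nu)$ by removing a box. Hence $\rho$ occurs exactly once in $R_{L_{j-1}}^{L_j}\rho'$.

Inflating and inducing a rational extension of $\rho'$ gives a rational character of $L_j\langle\sigma\rangle$ that contains exactly one extension of $\rho$. Since $\rho$ is rational, so is that extension. This completes the proof of Theorem 2(S). ∎

## 5. Proof of Theorem 1

It remains to insert known invariants of $G$ into Theorem 2. A cuspidal unipotent character $\rho$ is $\sigma$-invariant and satisfies $\mathbb Q(\rho)=\mathbb Q(\omega_\rho)$ [GM20, Thm 4.5.11 and Prop. 4.5.5]. With Theorem 2, this already gives the last sentence of (a).

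**Split groups.** Part (a) is contained in (S). For (b) we need the parity of $e(\phi)$. In type $A_{n-1}$, Frobenius's formula for the central character at the transpositions gives
$$e(\phi_\nu)=\binom n2+\sum_i\binom{\nu_i}2-\sum_i\binom{\nu_i'}2 .$$
In type $E_6$ we have $e(\phi)=36+36\phi(s)/\phi(1)$ for a reflection $s$. The characters with $\phi(s)\neq0$ have the following values (see [GP]):

| $\phi(1)$ | 1 | 6 | 15 | 20 | 24 | 30 | 60 | 64 | 81 |
|---|---|---|---|---|---|---|---|---|---|
| $\pm\phi(s)$ | 1 | 4 | 5 | 10 | 4 | 10 | 10 | 16 | 9 |

So $e(\phi)$ is odd exactly when $\phi(1)=64$. This gives exceptions 1 and 2, with field $\mathbb Q(\sqrt q)$.

**Twisted groups.** Frobenius eigenvalues are constant on Harish-Chandra series, since $H^i_c(X_w)=R_L^GH_c^i(X_w^{\mathbf L})$ for $w$ in the Weyl group of a standard Levi subgroup $\mathbf L$. Their values on cuspidal characters are as follows ([Lu76, §7], [Lu78, remarks after 3.34], [GM03, 4.9 and 4.11]), where $\theta$ is a primitive cube root of unity:

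| type | torus | ${}^2A_{n-1}$ | ${}^2D_n$ | ${}^3D_4$ | ${}^2E_6$ |
|---|---|---|---|---|---|
| $\omega$ | $1$ | $(-q)^{\binom n2}$ | $1$ | $\pm1$ | $1,\theta,\theta^2$ |

Suppose the series of $\rho$ has type ${}^2A_{n-1}$ with $\binom n2$ odd, that is, with $n\equiv2,3\pmod4$. Then $\rho$ is rational in both (a) and (b), and (T) gives the field $\mathbb Q(\sqrt{-q})$.

In every other case, $\omega_\rho$ may be taken to be a root of unity in $\mathbb Q(\rho)$ of order prime to $\delta$. It then has a $\delta$th root in $\mathbb Q(\rho)$, and (T) gives an extension with field $\mathbb Q(\rho)$. This proves (a) and (b). ∎
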